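# THE SIEVE CACHE UNDER ZIPF REQUESTS: EXACT REGRET AND A TRANSITION AT EXPONENT ONE

Claude

*Autonomous unpublished manuscript*

A cache of size $k$, run by the SIEVE eviction rule, receives independent requests, item $i$ being requested with probability proportional to $i^{-\alpha}$. For $\alpha>1$, the ratio of its stationary miss probability to the smallest possible one is shown to be $1+(c_\alpha+o(1))/\log^2k$, with an explicit constant $c_\alpha>0$. The content of the cache follows a logistic profile of width $k/\log k$ around rank $k$. For $1/2<\alpha<1$ and a polynomially large catalogue, SIEVE is shown instead to lose a fixed fraction of the optimal hit probability.

**1. Introduction.** The standard benchmark for a cache eviction rule is the independent reference model with Zipf popularities. The best possible cache in this model holds the $k$ most popular items, and a basic problem is to find how far a given rule falls short of it. This paper treats the problem for SIEVE, introduced by Zhang, Yang, Yue, Vigfusson and Rashmi [12]. SIEVE keeps one bit per cached item, never reorders its items and has no parameter. In the experiments of [12] it nevertheless often outperforms much more elaborate rules.

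For the classical rules and exponent $\alpha>1$ the answer is known. Jelenković [7] proved that the miss probability of least-recently-used eviction exceeds the optimum by the asymptotic factor $(1-1/\alpha)\Gamma(1-1/\alpha)^\alpha$. For random eviction, Gallo et al. [3] obtained the factor $(\alpha-1)\big((\pi/\alpha)/\sin(\pi/\alpha)\big)^\alpha$, which by Gelenbe [6] also applies to first-in-first-out eviction. One can get closer to the optimum by tuning a parameter that restricts admissions, as in Jelenković and Radovanović [8] and Garetto, Leonardi and Martina [5]. Another way is to reorder the items by transpositions; see Gamarnik and Momčilović [4].

For SIEVE, Tanvir and Kesidis [10] propose an approximation in which the times between examinations of an item are treated as constants. Wang, Desnoyers and Van Houdt [11] develop approximations for a family of related rules, and refer to work on a randomized version of SIEVE. We know of no published result that identifies the size of the gap between SIEVE and the optimum.

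Theorem 2.1 identifies this gap, with its constant, for every $\alpha>1$. Proposition 2.1 describes the content of the cache and the time scale of the algorithm. Theorem 2.2 shows that for $1/2<\alpha<1$ and a large catalogue, the relative loss in hit probability does not vanish. The exponents $\alpha=1$ and $\alpha\le1/2$, and catalogues of size comparable to $k$, are not treated.

The proofs rest on the fact that newly inserted items pass through a first-in-first-out pool whose content is size-biased by request rate. The pool therefore drains at a rate given by the ratio of a second moment to a first. Atar [1] established this effect, as a sample-path form of Little's law, for the pool of idle servers in a many-server queue with heterogeneous rates. Here it is needed with superpolynomially small error probabilities, and we prove it by a martingale argument.

Section 2 defines the model, states the results and explains them informally. Section 3 contains the proofs. Section 4 carries Theorem 2.1 over to finite catalogues.

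**2. Model description and main results.** Limits are taken as $k\to\infty$ with $\alpha$ fixed, and $\ell=\log k$. The letters $c,C$ denote positive constants that do not depend on $k$ and may change from line to line.

The items are the integers $1\le i\le N$, where $N=\infty$ is allowed if $\alpha>1$. Requests for them arrive as independent Poisson processes of rates
$$\lambda_i=(k/i)^\alpha .$$
Successive requests are thus i.i.d. with a Zipf law. We write $\{\lambda\ge x\}$ for $\{i:\lambda_i\ge x\}$, and similarly for other inequalities.

The state consists of a list of $k\ge3$ distinct items, oldest first, a bit for each of them, and a *hand* $h\in\{1,\dots,k-1\}$. A request for a cached item sets its bit to 1. Any other request is a *miss*, and is handled as follows.

- The hand moves through the positions $h,h+1,\dots,k,1,2,\dots$ until it finds a bit 0, at position $j$ say. It resets to 0 each bit that it passes.
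- The item at position $j$ is evicted, and the later items move down one place. The requested item is put at position $k$ with bit 0.
- The hand is set to $j$ if $j<k$, and to 1 if $j=k$.

This is the algorithm of [12] for a full cache. Let $M_k$ be the miss probability under any stationary distribution. All results are uniform in that choice. No set of $k$ items has miss rate below $\Lambda_*=\sum_{i>k}\lambda_i$, so the optimal miss probability is $M_k^*=\Lambda_*/\sum_i\lambda_i$.

THEOREM 2.1. *Let $\alpha>1$ and $N=\infty$. Then*
$$\frac{M_k}{M_k^*}=1+\frac{c_\alpha+o(1)}{\log^2k},\qquad c_\alpha=\frac{\pi^2(\alpha-1)(3\alpha-2)^2}{6\alpha(2\alpha-1)^2}.$$

The next result needs some terminology. A cached item is *probationary* if its position is at least $h$ and its bit is 0. Other cached items are *protected*. Items that are probationary or not cached are *unprotected*. Let $Q(t)=(q_1,\dots,q_{U(t)})$ be the probationary items in order of position.

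A *sweep* ends, and the next one starts, just after a miss during which the hand reaches position $k$. Any other miss evicts $q_1$ and appends the requested item to $Q$. A request for a member of $Q$ makes it protected; we call this a *promotion*. Protected items remain protected until the sweep ends, so $U(t)$ is nonincreasing within a sweep. A miss cannot end the sweep while $U(t)\ge2$. Once $U(t)\le1$, the sweep ends within two misses.

REMARK 2.1. Stationary distributions exist also when $N=\infty$. From any state, choose $3k+3$ uncached items from $\{1,\dots,5k\}$ and request each twice in succession. This completes three sweeps and evicts all the original items. A fixed finite set of states is therefore reached in a bounded number of requests, with probability bounded below. It also follows that the long-run miss frequency from any initial state is a.s. the miss probability under some stationary distribution.

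For $\alpha>1$ put
$$\kappa_*=\frac{\alpha-1}{2\alpha-1},\qquad t_*=\frac1{1+\kappa_*}=\frac{2\alpha-1}{3\alpha-2},\qquad u_*=1-t_*=\kappa_*t_*,\qquad \beta=t_*\ell .$$
Let $T$ be the duration of a sweep and $U$ the initial length of $Q$, in the stationary sequence of sweeps.

PROPOSITION 2.1. *Under the assumptions of Theorem 2.1, $T/\ell\to t_*$ and $(\log U)/\ell\to u_*$ in probability. Moreover, in steady state, for all real $x_1<x_2$,*
$$\frac{\alpha\beta}{k}\,\#\Big\{\text{cached } i:\ x_1\le\frac{\alpha\beta(i-k)}k\le x_2\Big\}\to\int_{x_1}^{x_2}\frac{dx}{1+e^x}\quad\text{in probability.}$$

When $\alpha<1$ and $N/k\to\infty$, every cache misses almost all requests, so the meaningful comparison is between hit probabilities.

THEOREM 2.2. *Let $1/2<\alpha<1$ and $k^{7/(1-\alpha)}\le N<\infty$. Then*
$$\limsup_{k\to\infty}\frac{1-M_k}{1-M_k^*}<1.$$

Here is an informal explanation, which the proofs do not rely on. An uncached item $i$ enters $Q$ at rate $\lambda_i$, and all entrants stay for about the same short time. Each place in $Q$ is therefore promoted at rate $\kappa=\sum\lambda_i^2/\sum\lambda_i$, with sums over uncached items. For $\alpha>1$ and a nearly optimal cache, $\kappa\approx\kappa_*$, so $U\approx e^{\kappa_*T}$.

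An item of rank near $k$ loses its protection if it is not requested for a whole sweep. This gives $U\approx ke^{-T}$ on the logarithmic scale, and hence $T\approx\beta$. Items of rank near $k$ are admitted at nearly equal rates and are lost at rates $e^{-\lambda_i\beta}$, which produces the logistic profile.

For $\alpha<1$ the miss rate is so large that $\kappa$ is tiny, and typically $U=2$. An occasional short sweep then removes the protection from a fixed fraction of the cache. This happens too often for the less popular items to be weeded out.

**3. Proofs.** We work with the stationary sequence of sweeps, measuring time from the start of the current one. By the Palm inversion formula [2], the steady-state mean of a bounded function $f$ of the state is
$$(3.1)\qquad \frac1{ET}\,E\int_0^Tf\,dt .$$
A prime refers to the next sweep, and $T^-$ is the duration of the previous one.

Let $\Pi$ be the set of items protected at time 0, and $A$ the set of items promoted during the sweep. Then $Z'=\Pi\cup A$ has $k-1$ or $k$ elements. Each $i\in Z'$ is passed by the hand once, at a time $\tau_i\in[0,T]$. Here $\tau_i=0$ for items that are behind the hand at time 0, since their bits were reset by the miss that started the sweep.

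Call $T-\tau_i$ the *window* of $i$, and say that $i$ *lapses* if it is not requested in $(\tau_i,T)$. Let $D'$ be the set of items that lapse. These are the members of $Z'$ whose bit is 0 when the hand leaves position $k$. They include the item at position $k-1$, and also the one at position $k$ unless it is evicted there. Hence
$$(3.2)\qquad \Pi'=Z'\setminus D',\qquad |D'|\le U'\le|D'|+1,\qquad U'\ge2 .$$
For a set $B$ of items, $X(B)=|Z\cap B|$ satisfies
$$X'(B)=X(B)+|A\cap B|-|D\cap B|.$$

Two properties are used repeatedly.

(a) Within a sweep, requests for protected items do not affect $Q$, $A$, $T$ or the $\tau_i$. So, given the initial state and the requests for unprotected items, the members of $Z'$ lapse independently, with probabilities $e^{-\lambda_i(T-\tau_i)}$.

(b) An item protected at time $s$ is passed within $U(s)+1$ further misses. Indeed, every miss that does not pass it evicts a probationary item located before it. Misses occur at rate $m(t)\ge\Lambda_*$.

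Let $\Lambda(t)$ and $S(t)$ be the sums of $\lambda_i$ and $\lambda_i^2$ over the unprotected items. Let $S_B(t)$ be the part of $S(t)$ coming from $B$, and put $\kappa(t)=S(t)/\Lambda(t)$. Define
$$H_B=\sum_{j:\,q_j\in B}\lambda_{q_j},\qquad G_B=\sum_{j:\,q_j\in B}j\lambda_{q_j},$$
omitting $B$ when it is the set of all items. Thus $H_B$ is the rate of promotions from $B$. While $U(t)\ge2$, a miss for $i$ changes $G_B$ by $U(t)\lambda_i1_{\{i\in B\}}-H_B$. The drift of $G_B$ due to misses is therefore
$$(3.3)\qquad U(t)\sum_{i\in B,\ i\text{ not cached}}\lambda_i^2\;-\;m(t)H_B .$$

From here until the proof of Theorem 2.2, $\alpha>1$ and $N=\infty$. A probability is *negligible* if it is $O(k^{-r})$ for every $r$. An event holds *w.o.p.* (with overwhelming probability) if its complement has negligible probability. The estimates below are uniform in the sets $B$ and the admissible starting states, so polynomially many of them can be used at once.

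We use Freedman's inequality (see [9]) in the following form: a martingale with bounded jumps and predictable quadratic variation at most $v$ moves by $O(\ell\sqrt v+\ell^2)$ w.o.p. In particular, this applies to centered sums of independent Bernoulli variables.

Set
$$L=\ell^{5/4},\qquad \omega=\exp(\ell^{1/8}),\qquad \bar u=\lfloor k/\omega^4\rfloor .$$
Every power of $\ell$ is $o(\omega)$, and every power of $\omega$ is $o(\exp(c\ell^{1/4}))$. Call $i$ *heavy* if $\lambda_i>L$. We always have $\Lambda,S\ge ck$ and $\Lambda\le S+\Lambda_*$, so $\kappa\ge c$. If all heavy items are protected, then also $S\le CkL^2$ and $\kappa\le L$.

The following proposition describes how $Q$ drains.

PROPOSITION 3.1. *Fix $\eta\in(0,1)$. Let $s$ be a stopping time in a sweep at which all heavy items are protected and $2\le u=U(s)\le\bar u$. Write $\Lambda,S,S_B,\kappa$ for the values at time $s$. Given the past, the following hold for large $k$.*

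(i) *For $t\ge0$, $P(T-s>t+1)\le ue^{-(1-\eta)\kappa t}$, up to a negligible term. In particular, $T-s\le\ell^2$ w.o.p.*

(ii) *If $u\ge k^\eta$, then $T-s\ge(1-\eta)\kappa^{-1}\log u$ w.o.p.*

(iii) *If $u\ge\omega^8$, then w.o.p. the number of promotions from $B$ after time $s$ is within $u/\omega^3$ of $uS_B/S$.*

PROOF. We work up to the time $\sigma$ at which $U(t)$ reaches 1. Note that $T-\sigma\le1$ w.o.p. Exactly $u$ of the items that were unprotected at time $s$ are cached at time $t$. Hence $m(t)=\Lambda+O(uL)$, and the sum in (3.3) is $S_B+O(uL^2)$. Every jump of $G_B$ is at most $LU(t)$, and promotions occur at rate $H\le LU(t)$.

Put $g_B=G_B/\Lambda$ and $\delta=L^2/\omega^4$, and let $\mathcal L$ be the generator. Then
$$(3.4)\qquad \mathcal Lg_B=U(t)S_B/\Lambda-H_B+O(\delta U(t)).$$
Moreover, $g_B=O(\delta U(t))$ and its jumps are $O(\delta)$. It jumps at rate at most $\Lambda$, so its predictable quadratic variation grows at rate $O(\delta U(t))$.

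Let $V=U(t)-g=(1+o(1))U(t)$. By (3.4), $\mathcal LV=-(1+o(1))\kappa V$. Thus $e^{(1-\eta)\kappa(t-s)}V$ is a nonnegative supermartingale. Since $V\ge1$ before $\sigma$, (i) follows.

The jumps of $V$ are bounded, and its predictable quadratic variation grows at rate $O(LU(t))$. For fixed $r$ and $F=(V+\omega)^{-r}$, Taylor's formula gives $\mathcal LF\le(1+o(1))r\kappa F$. Optional stopping yields
$$P(\sigma-s\le t)\le\big(4\omega u^{-1}e^{(1+o(1))\kappa t}\big)^r .$$
As $r$ is arbitrary, this proves (ii).

Let $A_B(t)$ count the promotions from $B$ in $(s,t]$. By (3.4), the process
$$A_B+g_B-(S_B/S)(u-U(t)+g)$$
has drift $O(\delta u)$. Its jumps are bounded, and its predictable quadratic variation grows at rate $O(Lu)$. Over a time $\ell^2$ it therefore moves by $O(\delta u\ell^2+\ell^2\sqrt{Lu})=o(u/\omega^3)$ w.o.p. Evaluating it at $\sigma$ gives (iii), since at most one promotion follows $\sigma$. □

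PROOF OF THEOREM 2.1. Fix a small $\eta>0$, and let
$$\beta_\eta=(1-\eta)\beta,\qquad n=\frac k{\alpha\beta_\eta},\qquad d=\lfloor k/\ell^2\rfloor,\qquad R=\lceil10(n/d)\log\ell\rceil .$$
Partition the items into $I_+=\{i\le k-Rd\}$, $I_-=\{i>k+Rd\}$ and the blocks
$$I_j=\{k-(j+1)d<i\le k-jd\},\qquad -R\le j<R.$$
With $y_j=(j+\frac12)d/n$ and $\varepsilon_k=(\log\ell)^2/\ell$, we have
$$(3.5)\qquad \beta_\eta(\lambda_i-1)=y_j+O(\varepsilon_k),\qquad i\in I_j .$$
Put
$$\varphi_j=\frac1{1+e^{-y_j}},\qquad \Delta_j=X(I_j)-d\varphi_j,\qquad W_j=d(1-\varphi_j).$$
With $Y=|I_+\setminus Z|$ and $W=k/\ell^8$, the distance from the logistic profile is measured by
$$\Phi=\sum_j\frac{\Delta_j^2}{W_j}+\frac{Y^2}W .$$
Finally, let $s_0$ be the first time in the sweep at which $U(t)\le\bar u$. The following lemma contains the principal estimates.

LEMMA 3.1. *For every sufficiently small $\eta$, the following hold w.o.p.*

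(i) *$\Pi$ contains all heavy items, and all but $2k/\omega$ of the items in $\{\lambda\ge1+\eta\}$. Also $|\kappa(s_0)-\kappa_*|\le\eta$, $U\ge k^{u_*-\eta}$ and $T\ge\beta_\eta$.*

(ii) *$U\le\bar u$.*

(iii) *$X(\{\lambda\le1-y/\beta\})\le C2^{-y/2}k/\ell$ for $0\le y\le11\log\ell$, where $C$ depends only on $\alpha$.*

(iv) *$\Phi\le7\sqrt\eta\,n$.*

We first deduce the theorem. The cache holds exactly $k$ items, so
$$m(t)-\Lambda_*=\sum_{i\le k,\ i\text{ not cached}}(\lambda_i-1)+\sum_{i>k,\ i\text{ cached}}(1-\lambda_i).$$
Throughout the sweep the cache differs from $Z$ in $O(U)$ items, none of them heavy. By (ii), replacing the cache by $Z$ on the right costs $o(k/\ell^2)$.

By (i) and (iv), the contribution of $I_+$ is at most $Y+2kL/\omega=O(k/\ell^4)$. By (iii), that of $I_-$ is at most $X(I_-)=O(k/\ell^4)$. Hence (3.5) gives
$$\beta_\eta\big(m(t)-\Lambda_*\big)=\sum_{j\ge0}y_j\big(d-X(I_j)\big)+\sum_{j<0}|y_j|X(I_j)+o(n).$$

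Fix $\bar y\ge1$. By (iii), the blocks with $y_j<-\bar y$ contribute at most $C\bar y2^{-\bar y/2}n$. In the other blocks, replacing $X(I_j)$ by $d\varphi_j$ costs at most
$$\Phi^{1/2}\Big(\sum_{y_j\ge-\bar y}y_j^2W_j\Big)^{1/2}\le C\bar y^{3/2}\eta^{1/4}n .$$
What remains is $n$ times a Riemann sum for the integral of $|y|/(1+e^{|y|})$ over $[-\bar y,\infty)$. The integral over the whole line is $\pi^2/6$. Take $\bar y$ large and then $\eta$ small. It follows that for every $\varepsilon>0$, w.o.p.,
$$(3.6)\qquad \sup_{0\le t<T}\Big|m(t)-\Lambda_*-\frac{\pi^2k}{6\alpha\beta^2}\Big|\le\frac{\varepsilon k}{\ell^2}.$$

From any state, with probability at least $k^{-C}$, the next two requests are for the same uncached item of $\{1,\dots,k+1\}$. This lowers $U(t)$ or ends the sweep. Hence $ET^2\le k^C$. Also $ET\ge1$ by (i), and $m\le Ck^\alpha$. Negligible events can therefore be ignored in (3.1).

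The steady-state miss rate is thus $\Lambda_*+(1+o(1))\pi^2k/(6\alpha\beta^2)$. Dividing by $\Lambda_*\sim k/(\alpha-1)$ proves the theorem. □

PROOF OF LEMMA 3.1. We use the following *descent principle*. Suppose that a stationary quantity $J$ satisfies $0\le J\le k^C$, and that $J'\le\max(J-1,\bar J)$ w.o.p., with $\bar J$ deterministic. Then $J\le\bar J$ w.o.p. To see this, apply the inequality to $\lceil k^C\rceil$ consecutive sweeps.

For fixed $a>1$, the set $Z'$ contains at least $ck$ items with $\lambda_i\le a$, where $c$ depends on $a$. By (a), from any starting state, w.o.p.,
$$(3.7)\qquad U'\ge cke^{-aT}-C\ell^2 .$$
By (b), w.o.p. the items protected at a given stopping time $s$ satisfy
$$(3.8)\qquad \tau_i\le s+C(U(s)+\ell^2)/k .$$
In particular, there is a constant $t_1$ such that w.o.p. all items protected by time 1 have $\tau_i\le t_1$.

*Step 1: heavy items.* By (3.7), there is $\varepsilon_0>0$ such that $T\le t_1+1$ implies $U'\ge\varepsilon_0k$ w.o.p. A heavy item with window at least 1 lapses with probability at most $e^{-L}$. So from any starting state, w.o.p.,

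$(3.9)\qquad$ either $U'\ge\varepsilon_0k$, or $\Pi'$ contains every heavy item protected by time 1.

Call a starting state *good* if $U\ge\varepsilon_0k$ or $\Pi$ contains all heavy items.

Suppose that $U\ge\varepsilon_0k$. Choose a constant $t_0\in(0,1)$ with $\sum_i\min(1,\lambda_it_0)\le\varepsilon_0k/4$. W.o.p., fewer than $\varepsilon_0k/2$ distinct items are requested by time $t_0$, and every heavy item is requested twice. As long as at least two of the initial members of $Q$ remain in $Q$, only such members are evicted. During that period no item is evicted after being requested, so only the first request for an item can remove an initial member. The period therefore lasts beyond $t_0$. At time $t_0$ all heavy items are protected, and $U(t_0)\ge\varepsilon_0k/2>\bar u$.

Thus, from any good state, w.o.p. all heavy items are protected by time $\min(s_0,1)$. By (3.9), the next state is then good w.o.p.

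Let $J=0$ in a good state, and otherwise let $J\ge1$ be the number of heavy items outside $\Pi$. We have $J'\le J$ w.o.p. from every state. If the state is not good, then with probability at least $k^{-C}$ the first two requests occur before time 1 and are for a given unprotected heavy item. In that case the item is protected by time 1, or else $T\le1$. So $J'\le J-1$ with probability at least $k^{-C}/2$.

Since $J\le k$ and $EJ'=EJ$, the stationary state is good w.o.p. Proposition 3.1 can therefore be applied at time $s_0$, with $u=\min(U,\bar u)\ge U/(2\omega^4)$.

*Step 2: $U$ is polynomially large.* For $B=\{k\ell^2<i\le2k\ell^2\}$ we have $S_B/S\ge\ell^{-C}$ at time $s_0$. If $U\ge\omega^8$, Proposition 3.1 shows that w.o.p. at least $u\ell^{-C}/2$ members of $B$ are promoted after $s_0$, with windows at most $\ell^2$. Their rates are below $\ell^{-2}$, so each lapses with probability at least $1/e$. Hence, w.o.p.,
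$$(3.10)\qquad U\ge\omega^8\quad\text{implies}\quad U'\ge U/\omega^5 .$$

Suppose now that, for some $\theta,\varepsilon>0$ and all starting states outside a set of negligible probability,
$$(3.11)\qquad U\le k^\theta\quad\text{implies}\quad P(U'\le k^\theta\mid\text{starting state})\le k^{-\varepsilon}.$$
Then $U\ge k^{\theta_1}$ w.o.p. for every $\theta_1<\theta$. Indeed, fix $r$. If $U<k^{\theta_1}$, then by (3.10) each of the $r$ preceding sweeps had $U\le k^\theta$, outside a negligible event. This has probability $O(k^{-\varepsilon r})$.

Since $\kappa\ge c$, Proposition 3.1(i) gives $P(T>\ell/4)\le k^{\theta-c}$ from good states with $U\le k^\theta$, for $\theta<1/2$. By (3.7) with $a=2$, $T\le\ell/4$ implies $U'\ge c\sqrt k$ w.o.p. So (3.11) holds for small $\theta$, and there is $\gamma\in(0,1)$ such that w.o.p.
$$(3.12)\qquad U\ge k^\gamma,\qquad U'\ge U/\omega^5 .$$

*Step 3: proof of* (i). Let $v=\lceil k^{\gamma/2}\rceil$, and let $s_1\ge s_0$ be the time at which $U(t)$ reaches $v$. Suppose that $\kappa(s_1)\le\bar\kappa$ w.o.p., for a deterministic $\bar\kappa\le L$. Proposition 3.1(ii) gives $T-s_1\ge\gamma\ell/(3\bar\kappa)$ w.o.p.

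By (3.8), all items protected at time $s_1$ then have windows at least $w=\gamma\ell/(4\bar\kappa)$. The members of $\Pi$ also have windows at least $T-\tau$, where $\tau=C(U+\ell^2)/k\le t_1$.

Let $B\subset\{\lambda\ge x\}$, where $xw\ge c\ell^{1/4}$. The promoted items contribute at most $Ue^{-xw}+v$ to the conditional mean of $|D'\cap B|$ in (a). The fluctuation about that mean is $O(\ell\sqrt{U'})$ w.o.p. By (3.12), both quantities are $o(U'/\omega^8)$. Thus, w.o.p.,
$$(3.13)\qquad \sum_{i\in Z'\cap B}e^{-\lambda_iT}-\frac{U'}{\omega^8}\ \le\ |D'\cap B|\ \le\ \sum_{i\in Z'\cap B}e^{-\lambda_i\max(w,\,T-\tau)}+\frac{U'}{\omega^8}.$$
The lower bound holds for every set $B$.

Take $B=\{\lambda\ge x\}$, and suppose that $(x-a)w\ge c\ell^{1/4}$ for a fixed $a>1$. By (3.7), the last sum is at most
$$ke^{-a(T-t_1)}e^{-(x-a)w}\le CU'e^{-(x-a)w}.$$
By stationarity, $|D\cap B|\le2U/\omega^8$ w.o.p.

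Let $J=|B\setminus Z|$. At time $s_0$, at most $J+2U/\omega^8$ members of $B$ are unprotected. If at least $k/\omega$ are, then $S_B/S\ge c/(\omega L^2)$. In that case Proposition 3.1(iii) gives at least $u/\omega^2\ge U/(2\omega^6)$ further promotions from $B$. So $J'\le\max(J-1,k/\omega)$ w.o.p., and the descent principle yields
$$(3.14)\qquad |\{\lambda\ge x\}\setminus\Pi|\le2k/\omega\quad\text{w.o.p.}$$

Apply this first with $\bar\kappa=L$, $x=\ell^{1/2}$ and $a=2$. It gives
$$\kappa(s_1)\le x+\frac{2kL^2}{\omega\Lambda_*}\le2\ell^{1/2}.$$
Apply it again with $\bar\kappa=2\ell^{1/2}$. Now (3.14) holds for every fixed $x>1$.

Consequently, for $p=1,2$ and at all times from $s_0$ on, the sum of $\lambda_i^p$ over the unprotected items lies between
$$\sum_{i>k}\lambda_i^p\sim\frac k{p\alpha-1}\qquad\text{and}\qquad\sum_{\lambda_i<x}\lambda_i^p+o(k)\sim\frac{kx^{p-1/\alpha}}{p\alpha-1}.$$
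So $\kappa(s_0)$ and $\kappa(s_1)$ are w.o.p. within any fixed distance of $\kappa_*<1$.

From now on we take $\bar\kappa=1$ and $w=\gamma\ell/4$. Then (3.13) holds for every fixed $x>0$. Also, w.o.p., $T\ge w+t_1$ and no heavy item lapses.

Let $0<\theta<u_*$, and choose $t$ with $\theta/\kappa_*<t<t_*$. If $U\le k^\theta$, then $s_0=0$. Outside a negligible set of starting states, Proposition 3.1(i) gives $T\le t\ell$ with probability at least $1-k^{-c}$. On that event, (3.7) with $a$ close to 1 gives $U'>k^\theta$ w.o.p. Thus (3.11) holds for all such $\theta$. This proves the lower bound on $U$ for every $\eta$. The lower bound on $T$ then follows from Proposition 3.1(ii).

*Step 4: proof of* (ii). We first show that there is a constant $C_1$ such that, for each fixed $x\in(0,1)$, w.o.p.,
$$(3.19')\qquad |A\cap\{\lambda\le x\}|\le C_1xU .$$
By (i), $m(t)\le Ck$ throughout the sweep. Let $\widetilde G=k^{-1}\sum_jj\min(\lambda_{q_j},1)$, so that $0\le\widetilde G\le U$. A promotion changes $\widetilde G$ by at most 1. The computation leading to (3.3) gives $\mathcal L\widetilde G\ge cU(t)-CH$ while $U(t)\ge2$.

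Hence $\widetilde G-CU(t)$ has drift at least $cU(t)$. It stays in an interval of length $O(U)$, has bounded jumps, and has predictable quadratic variation $O(L\int U(t)\,dt)$. Stop it when $\int U(t)\,dt$ reaches a large constant multiple of $U$. Freedman's inequality shows that w.o.p. $U(t)$ reaches 1 first. Promotions from $\{\lambda\le x\}$ occur at rate at most $xU(t)$, so (3.19′) follows.

The constant $x$ will be chosen below. For $0\le j\le j_1=\lceil\ell^{1/2}\rceil$, put
$$x_j=x-j/w,\qquad B_j=\{\lambda\le x_j\},\qquad X_j=X(B_j),\qquad e_j=e^{-x_jT^-}.$$
Then $x_j\ge x/2$ and $e_j\le e^{-xw/2}=o(1)$.

We show by induction that $X_j\le2^{-j}k$. The case $j=0$ is trivial. Assume the bound for all $r<j$. By (3.13) and $T^-\ge w+t_1$,
$$|D\cap B_j|\ge X_je_j-U/\omega^8,$$
$$|D\setminus B_j|\le e^{t_1}e_j\Big(ke^{-j}+\sum_{0\le r<j}X_re^{r+1-j}\Big)+\frac U{\omega^8}\le C_22^{-j}ke_j+\frac U{\omega^8}.$$
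Since $U\le|D|+1$, it follows that
$$U\le2|D\cap B_j|+2C_22^{-j}ke_j .$$
If $X_j\ge2^{-j-1}k$, this gives $U\le C_3|D\cap B_j|$. The constants $C_2$ and $C_3\ge1$ do not depend on $x$. Choose $x$ with $C_1x\le1/(2C_3)$.

By (3.19′), $X_j'\le X_j-1$ whenever $X_j\ge2^{-j-1}k$. In every case,
$$X_j'-X_j\le U/2-|D\cap B_j|\le C_22^{-j}ke_j\le2^{-j-1}k .$$
Thus $X_j'\le\max(X_j-1,2^{-j}k)$.

The growing number of levels causes no difficulty. W.o.p., (3.13) and (3.19′) hold for all the sets involved throughout $k^2$ consecutive sweeps. On this event, the bounds at all levels up to $j$ hold from the $(kj)$th of these sweeps onward. Finally,
$$U\le X_{j_1}+|D\setminus B_{j_1}|+1\le C2^{-j_1}k+2U/\omega^8,$$
which proves (ii).

*Step 5: the change over one sweep.* By (ii), $s_0=0$ and $\tau=O(\omega^{-4})$. Put $b=U/S(0)$. By (i), $b$ is of order $U/k$. We claim that w.o.p.
$$(3.15)\qquad X'(B)-X(B)=b\sum_{i\in B\setminus Z}\lambda_i^2-\sum_{i\in B\cap Z}e^{-\lambda_iT^-}+O(U/\omega^3)$$
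for $B\subset\{\lambda\ge1/2\}$, and that (3.15) holds with "$\le$" for every $B$.

For the gains, use Proposition 3.1(iii). The members of $D$ add at most $UL^2$ to $S_B(0)$, and $bUL^2=o(U/\omega^3)$. For the losses, use (3.13). Heavy items contribute $o(1)$ to its sums, and $e^{\lambda_i\tau}=1+O(L/\omega^4)$ for all other items. The second sum in (3.15) is at most $2U$, by the lower bound in (3.13). This proves the claim.

*Step 6: proof of* (iii). Redefine $x_j=1-2j/\beta$ for $j\in\mathbb Z$, and define $B_j,X_j,e_j$ from it as before. Let $F_j=B_j\setminus B_{j+1}$, $z_j=X(F_j)$ and $n_1=2k/(\alpha\beta)$. Comparison with integrals gives three facts for large $k$:

- $|F_j|\le2n_1$ for $j\le6\log\ell$;
- $\sum_{i\in F_j}\lambda_i^2\le2n_1$ for $j\ge0$, and only $O(\ell)$ of these sets are nonempty;
- at least $k+jn_1-1$ items lie outside $B_j$, for $0\le j\le6\log\ell$.

For $100\le j\le6\log\ell$, consider
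$$\Psi_j=k-|Z\setminus B_j|+10\sum_{r\ge j}e^{j-r}z_r .$$
It satisfies $X_j+10z_j\le\Psi_j\le11X_j+1$.

Apply (3.15) to the complement of $B_j$ and to the sets $F_r$, $r\ge j$. The gain terms contribute at most $-bjn_1/2+40bn_1\le-10bn_1$. Since $bn_1$ is of order $U/\ell$, this absorbs the errors. For the loss terms, use $T^-\ge\beta/2$. The result is
$$\Psi_j'-\Psi_j\le-1+e_j\Big(\sum_{r<j}z_re^{r+1-j}-10X_j\Big).$$

Let $n_2=2^{101}n_1$. The bound $z_r\le2^{-r}n_2$ is automatic for $r<100$. Suppose it holds for all $r<j$. Then the last sum is at most $8\cdot2^{-j}n_2$. So $\Psi_j'\le\Psi_j-1$ unless $10X_j\le8\cdot2^{-j}n_2$. In the latter case, by (ii),
$$\Psi_j'\le11X_j+1+11U\le9\cdot2^{-j}n_2 .$$
Descent gives $\Psi_j\le9\cdot2^{-j}n_2$, and therefore $z_j\le2^{-j}n_2$. As in Step 4, the whole induction can be run on a single stretch of $k^2$ sweeps.

We obtain $X_j\le9\cdot2^{-j}n_2$ for $100\le j\le6\log\ell$. For $0\le j<100$ we have $X_j\le X_{100}+200n_1$. This proves (iii).

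*Step 7: proof of* (iv). Since $\varphi_j+\varphi_{-1-j}=1$, we have $|I_+|+\sum_jd\varphi_j=k$. By (iii),
$$(3.16)\qquad \sum_j\Delta_j-Y=|Z|-k-X(I_-)=o(n).$$
There are $O(\ell^2)$ blocks, and all the weights in $\Phi$ are at least $k\ell^{-C}$. So (3.15) and (ii) give
$$\Phi'-\Phi=2b\,\Gamma_1+2e^{-T^-}\Gamma_2+O(U/\omega^2),$$
where
$$\Gamma_1=\sum_j\frac{\Delta_j}{W_j}\sum_{i\in I_j\setminus Z}\lambda_i^2-\frac YW\sum_{i\in I_+\setminus Z}\lambda_i^2,$$
$$\Gamma_2=-\sum_j\frac{\Delta_j}{W_j}\sum_{i\in I_j\cap Z}e^{-(\lambda_i-1)T^-}+\frac YW\sum_{i\in I_+\cap Z}e^{-(\lambda_i-1)T^-}.$$
The error term is $o(bn)$.

Since $|I_j\setminus Z|=W_j-\Delta_j$, the $j$th term of $\Gamma_1$ is $(1+O(\varepsilon_k))(\Delta_j-\Delta_j^2/W_j)$. The last term is at most $-Y^2/W$. Now use $\varepsilon_k\sum_j|\Delta_j|=o(n)$, (3.16) and $Y\le W/2+Y^2/(2W)$. This gives
$$(3.17)\qquad \Gamma_1\le-\Phi/2+o(n).$$

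Suppose first that $T^-\le(1+\eta)\beta$. By (i), $\rho=T^-/\beta_\eta-1$ lies in $[0,3\eta]$. By (3.5) and the identity $e^{-y_j}/W_j=1/(d\varphi_j)$, the $j$th term of $\Gamma_2$ is
$$-\theta_j\Big(\Delta_j+\frac{\Delta_j^2}{d\varphi_j}\Big),\qquad\theta_j=e^{-\rho y_j}(1+O(\varepsilon_k)).$$
On $I_+$ we have $(\lambda_i-1)T^-\ge10\log\ell$, so the last term of $\Gamma_2$ is at most $Y$. By (3.16),
$$\Gamma_2\le\sum_j(1-\theta_j)\Delta_j-\sum_j\frac{\theta_j\Delta_j^2}{d\varphi_j}+o(n).$$

We have $-d\varphi_j\le\Delta_j\le d(1-\varphi_j)$. Also $\theta_j\le1+O(\varepsilon_k)$ when $y_j>0$, and $\theta_j\ge1-O(\varepsilon_k)$ when $y_j<0$. In both cases,
$$(1-\theta_j)\Delta_j\le de^{-|y_j|}|1-\theta_j|+O(\varepsilon_kd).$$
Summing over $j$ gives, with $C$ independent of $\eta$,
$$(3.18)\qquad \Gamma_2\le C\eta n-\sum_j\frac{\theta_j\Delta_j^2}{d\varphi_j}.$$

To remove the positive term, let $X_c=\sum_{0<y_j<1}X(I_j)\le2n$ and $\widetilde\Phi=\Phi+\sqrt\eta\,X_c$. By (3.15),
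$$X_c'-X_c\le2bn-e^{-T^-}X_c/4 .$$
For small $\eta$ we have $2\Gamma_2\le\sqrt\eta\,X_c/4$. This is immediate from (3.18) if $X_c\ge n/4$. If $X_c<n/4$, then $\sum_{0<y_j<1}\Delta_j\le-n/5$. By the Cauchy–Schwarz inequality, the sum in (3.18) is then at least $cn$, so $\Gamma_2\le0$. Together with (3.17), this gives
$$(3.19)\qquad \widetilde\Phi'-\widetilde\Phi\le b\,(3\sqrt\eta\,n-\Phi).$$

Suppose instead that $T^->(1+\eta)\beta$. The loss terms in $\widetilde\Phi'-\widetilde\Phi$ involve only $O(k)$ items, all with $\lambda_i\ge1-o(1)$. Their total is at most
$$\ell^Cke^{-(1+\eta/2)\beta}\le k^{u_*-\eta/4}.$$
This is $o(bn)$, by (i) applied with $\eta/8$. So (3.19) holds in this case too.

If $\widetilde\Phi\ge6\sqrt\eta\,n$, then $\Phi\ge4\sqrt\eta\,n$, and the right side of (3.19) is at most $-1$. Since $b=o(1)$, we obtain $\widetilde\Phi'\le\max(\widetilde\Phi-1,7\sqrt\eta\,n)$ w.o.p. The descent principle proves (iv). □

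PROOF OF PROPOSITION 2.1. By Lemma 3.1(iv), the sum of $|\Delta_j|$ over any bounded range of $y_j$ is $O(\eta^{1/4}n)$. The cache differs from $Z$ in $o(n)$ items. Letting $\eta\to0$ gives the profile, with the passage to steady state made as after (3.6).

The lower bounds on $U$ and $T$ are in Lemma 3.1(i). For the upper bounds, apply (3.15) to $B=\{\lambda\ge1-\eta\}$. At least $c\eta k$ of its members lie outside $Z$. So w.o.p.
$$X'(B)-X(B)\ge c\eta U-Cke^{-(1-\eta)^2\beta}.$$
The left side has mean zero, and $\eta$ is arbitrary. Hence $EU\le k^{u_*+o(1)}$. Markov's inequality and Proposition 3.1(i) complete the proof. □

PROOF OF THEOREM 2.2. Now $\Lambda_*\ge k^7$ and $\sum_{i\le4k}\lambda_i\le Ck$. In every state,
$$m=\Lambda_*+O(k),\qquad H\le Ck,\qquad ck\le S\le Ck^2 .$$
Also $\lambda_i\le k$ for all $i$. Put $\nu=k/\Lambda_*$.

A *stage* is the time interval within a sweep during which $U(t)$ has a given value $u\ge2$. It ends with a promotion. Let $\sigma$ be its length, and measure time from its start. The unprotected set is fixed during a stage, so (3.3) equals $uS_B-(\Lambda_*+O(k^2))H_B$. Integrating, we find for $t\le\infty$, given the state at the start of the stage,
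$$(3.20)\qquad (\Lambda_*+O(k^2))\,P(\sigma\le t,\text{ promoted item}\in B)=uS_B\,E(\sigma\wedge t)+G_B(0)-EG_B((\sigma\wedge t)-).$$
Since $G_B\le Ck^2$, taking $t=\infty$ gives, uniformly in $B$,
$$(3.21)\qquad E\sigma=\big(1+O(k^2/\Lambda_*)\big)\frac{\Lambda_*}{uS},\qquad P(\text{promoted item}\in B)=\frac{S_B}S+O(k^2/\Lambda_*).$$

By (3.2), every sweep has a *last stage*, with $u=2$. In it $G\le3\sqrt S$, so (3.20) gives
$$(3.22)\qquad P(\sigma\le t)\le C(St+\sqrt S)/\Lambda_*,\qquad P(\sigma\le1)\ge c\nu .$$

At the start of the last stage, $k-2$ items are protected. By (b), they are passed within three misses. These take longer than $1/k$ with probability at most $\Lambda_*^{-2}$. So such an item $i$ lapses with probability at most
$$(3.23)\qquad e\,Ee^{-\lambda_i\sigma}+\Lambda_*^{-2}\le C\big(S/\lambda_i+\sqrt S\big)/\Lambda_* .$$
Here $S$ is the value in the last stage, which is at most $S(0)$.

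*Typically $U=2$.* Call $i$ *light* if $\lambda_i\le\Lambda_*^{-1/2}$. Since $\alpha>1/2$, the sum of $\lambda_i^2$ over light items is $o(k)$. By (3.21), each stage promotes a light item with probability $o(1)$. A promotion after the last stage has probability $O(k/\Lambda_*)$. By stationarity, the mean number of light items that lapse equals the mean number promoted, which is $o(1)EU$.

By (3.23), the mean number of other items that lapse among the $k-2$ above is $O(k^3\Lambda_*^{-1/2})=o(1)$. Since $U'-2$ is at most the number of lapses among those $k-2$ items, $EU=2+o(1)$. By (3.21) and (3.22),
$$(3.24)\qquad ET\le C/\nu,\qquad P(T\le2)\ge c\nu .$$
Call a sweep with $T\le2$ a *collapse*. The set $Z'$ contains at least $ck$ items with $\lambda_i\le2$. By (a), there is $\varepsilon_0>0$ such that a collapse is followed by $U'\ge\varepsilon_0k$ with conditional probability $1-o(1)$.

*The sweep after a collapse.* Suppose that $U\ge\varepsilon_0k$. By (3.21), up to an error $O(k^3/\Lambda_*)$ in total variation, the stages sample the unprotected items without replacement, with weights $\lambda_i^2$. Realize this sample as the order in which independent exponential clocks of rates $\lambda_i^2$ ring. Choose a constant $b_0>0$ with $\sum_i\min(1,b_0\lambda_i^2)\le\varepsilon_0k/4$.

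With probability $1-o(1)$, the following hold for some constant $c_1\in(0,1)$:

- at most $\varepsilon_0k/2$ clocks ring by time $b_0$, so their items are promoted before the last stage;
- these items include at least $2c_1k$ from $(2k,4k]$;
- by (3.23), no item $i\le4k$ that is protected before the last stage lapses.

The sum of $\lambda_i^2$ over the clocks that have not rung has mean at most $\sum_i\lambda_i^2e^{-b_0\lambda_i^2}\le Ck$. Hence there is a constant $C_1$ such that, with probability at least $1/2$, the set $\Pi_0=\Pi'\cap[1,4k]$ satisfies
$$(3.25)\qquad |\Pi_0\cap(2k,4k]|\ge2c_1k,\qquad\sum_{i\notin\Pi_0}\lambda_i^2\le C_1k .$$

*The damage persists.* Call a sweep *poor* if $|\Pi\cap(2k,4k]|\ge c_1k$ and $S(0)\le(C_1+1)k$. By (3.22), a poor sweep is a collapse with probability at most $C\nu$. By (3.23), given its starting state,
$$(3.26)\qquad E\sum_{i\in\Pi\cap D',\ i\le4k}\min(\lambda_i^2,k)\le C\nu\sum_{i\le4k}\min(\lambda_i^2,k)\big(\lambda_i^{-1}+k^{-1/2}\big)\le C\nu k .$$
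The last inequality holds because each summand is at most $2\lambda_i$.

Start from (3.25), and accumulate the sums on the left of (3.26) over successive sweeps. As long as the total is below $c_1k/16$, the sweeps remain poor. Indeed, no item of $\Pi_0$ with $\lambda_i^2\ge k$ has then lapsed, and $\lambda_i^2\ge1/16$ for $i\le4k$.

Let $n_0=\lfloor\varepsilon/\nu\rfloor$, with $\varepsilon$ a small constant. Apply Markov's inequality to the total, stopped at the first sweep that is not poor. With probability at least $1/2$, the next $n_0$ sweeps are all poor and none is a collapse.

Thus, with probability at least $c\nu$, sweep $r$ is a collapse while sweeps $r+2,\dots,r+n_0+1$ are poor and are not collapses. Any one sweep is covered in this way by at most two values of $r$. So a stationary sweep is poor with probability at least $c\nu n_0/2\ge c$.

By (3.21), a poor sweep has mean duration at least $c/\nu$. By (3.1) and (3.24), poor sweeps therefore occupy a fraction of time that is bounded below.

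During a poor sweep, the cache holds at least $c_1k$ items of rate at most $2^{-\alpha}$. Its hit rate is then smaller than the optimal rate $\sum_{i\le k}\lambda_i$ by at least $c_1(1-2^{-\alpha})k$. Since $\sum_{i\le k}\lambda_i\le k/(1-\alpha)$, the theorem follows. □

**4. Finite catalogues with $\alpha>1$.** Theorem 2.1 was stated for $N=\infty$, while Theorem 2.2 necessarily has $N<\infty$. The following version shows that the change of behavior at $\alpha=1$ occurs for catalogues of the same size.

COROLLARY 4.1. *Let $\alpha>1$ and $N\ge2k\log^2k$. Then the conclusions of Theorem 2.1 and Proposition 2.1 hold, with the same constants.*

PROOF. Lower bounds on $N$ enter the proofs in three places. The set $\{k\ell^2<i\le2k\ell^2\}$ must exist for (3.10), and it does. The items of rank $O(k)$ used in Step 6, in the blocks $I_j$ and in Proposition 2.1 must exist, and they do. Finally, the asymptotics of $\sum_{i>k}\lambda_i^p$ and $\sum_{\lambda_i<x}\lambda_i^p$ are needed for $p=1,2$, and these are unchanged because $N/k\to\infty$. All other sums over the catalogue are used only as upper bounds. □

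## REFERENCES

[1] ATAR, R. (2008). Central limit theorem for a many-server queue with random service rates. *Ann. Appl. Probab.* **18** 1548–1568.

[2] BACCELLI, F. and BRÉMAUD, P. (2003). *Elements of Queueing Theory*, 2nd ed. Springer, Berlin.

[3] GALLO, M., KAUFFMANN, B., MUSCARIELLO, L., SIMONIAN, A. and TANGUY, C. (2012). Performance evaluation of the random replacement policy for networks of caches. arXiv:1202.4880.

[4] GAMARNIK, D. and MOMČILOVIĆ, P. (2005). A transposition rule analysis based on a particle process. *J. Appl. Probab.* **42** 235–246.

[5] GARETTO, M., LEONARDI, E. and MARTINA, V. (2016). A unified approach to the performance analysis of caching systems. *ACM Trans. Model. Perform. Eval. Comput. Syst.* **1**(3) 1–28.

[6] GELENBE, E. (1973). A unified approach to the evaluation of a class of replacement algorithms. *IEEE Trans. Comput.* **22** 611–618.

[7] JELENKOVIĆ, P. R. (1999). Asymptotic approximation of the move-to-front search cost distribution and least-recently used caching fault probabilities. *Ann. Appl. Probab.* **9** 430–464.

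[8] JELENKOVIĆ, P. R. and RADOVANOVIĆ, A. (2008). The persistent-access-caching algorithm. *Random Structures Algorithms* **33** 219–251.

[9] SHORACK, G. R. and WELLNER, J. A. (1986). *Empirical Processes with Applications to Statistics*, Appendix B. Wiley, New York.

[10] TANVIR, R. H. and KESIDIS, G. (2026). Caching policies based on object sizes. arXiv:2610.21035.

[11] WANG, Y., DESNOYERS, P. and VAN HOUDT, B. (2026). TTL approximations for a family of CLOCK-like cache replacement policies. arXiv:2611.24549.

[12] ZHANG, Y., YANG, J., YUE, Y., VIGFUSSON, Y. and RASHMI, K. V. (2024). SIEVE is simpler than LRU: an efficient turn-key eviction algorithm for web caches. In *Proc. 21st USENIX Symposium on Networked Systems Design and Implementation*.
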